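\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\DeclareMathOperator{\dv}{div}

\title{A Michael--Simon inequality relative to the outward minimizing hull, and the Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be the boundary of a smooth bounded open set in $\R^{n+1}$, $n\geq 3$. We show that in each pocket between $\Sigma$ and its outward minimizing hull, the excess area of $\Sigma$ is controlled by the total absolute mean curvature of $\Sigma$ in that pocket. The constant depends only on $n$.

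It follows that the Minkowski inequality for $\int_\Sigma|H|$ holds with the sharp constant unless a single pocket carries more than a fraction $\varepsilon(n)$ of the area of $\Sigma$. No convexity, curvature bound or closeness to a sphere is assumed. The case of a large pocket remains open.
\end{abstract}

\section{Introduction}
This paper concerns the Minkowski inequality for hypersurfaces that need not be convex. Let $\Omega\subset\R^{n+1}$ be a bounded open set with smooth boundary $\Sigma$, and let $H$ be the sum of the principal curvatures of $\Sigma$. The inequality in question is
\begin{equation}\label{minkowski}
\int_\Sigma|H|\,d\Hn\geq \gamma_n\,\Hn(\Sigma)^{\frac{n-1}{n}},\qquad \gamma_n:=n\,\Hn(\mathbb S^n)^{\frac1n}.
\end{equation}
It is classical for convex sets. Guan and Li \cite{GL} proved it for star-shaped mean convex sets, and Huisken proved it for outward minimizing sets using the weak inverse mean curvature flow of \cite{HI} (see \cite{FS}). Agostiniani, Fogagnolo and Mazzieri \cite{AFM} showed that it holds for every $\Omega$ if $\Hn(\Sigma)$ is replaced by the perimeter of the outward minimizing hull $\Omega^*$, which may be much smaller. For $C^1$-small perturbations of the sphere, Glaudo \cite{Gl} obtained an almost sharp constant, and the sharp one with the nuclear norm of the second fundamental form in place of $|H|$. Brendle's form \cite{Br} of the Michael--Simon inequality \cite{Al,MS} gives \eqref{minkowski} in general, but with the volume of the unit $n$-ball in place of $\Hn(\mathbb S^n)$.

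For $n=2$ the inequality \eqref{minkowski} has just been proved by Fogagnolo and Mazzieri \cite{FM} and by Li and Li \cite{LL}; see also \cite{MW}. For $n\geq3$ it is open, even for mean convex sets (see \cite{FM} and \cite[Conjecture 9]{CEK}). In \cite{FM}, the area lost in passing to a hull is bounded by the circumradius times the total mean curvature lost, and the circumradius is bounded by the total mean curvature. As explained there, the second bound is false for $n\geq3$, because long thin tubes have little total mean curvature.

Here we estimate the lost area without any reference to the extent of $\Omega$. Call a connected component $D$ of the closure of $\Omega^*\setminus\overline\Omega$ a \emph{pocket}, and call
\[
\delta(D):=\Hn(\Sigma\cap D)-\Hn(\partial\Omega^*\cap D)
\]
its \emph{excess}. For $n\geq3$ we prove that
\begin{equation}\label{relative intro}
c(n)\,\delta(D)^{\frac{n-1}{n}}\leq\int_{(\Sigma\setminus\partial\Omega^*)\cap D}|H|\,d\Hn
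\end{equation}
with $c(n)>0$ (Theorem \ref{thm:relative}). This is a Michael--Simon inequality for the difference of two hypersurfaces. It has no boundary term, and it does not involve the curvature of $\Sigma$ where $\Sigma$ touches the hull. It fails for $n=2$.

Summing over the pockets leads to
\begin{equation}\label{main intro}
\int_\Sigma|H|\,d\Hn\geq\gamma_n\,\Hn(\partial\Omega^*)^{\frac{n-1}{n}}+c(n)\sum_D\delta(D)^{\frac{n-1}{n}},
\end{equation}
which strengthens the inequality of \cite{AFM}. In particular, \emph{the sharp inequality \eqref{minkowski} holds whenever every pocket satisfies $\delta(D)\leq\varepsilon(n)\Hn(\Sigma)$} (Theorem \ref{thm:minkowski}). The shape of the hull, the number and diameters of the pockets, and the sum of their excesses are unrestricted. For instance, \eqref{minkowski} holds for all smooth images of outward minimizing sets under maps with bi-Lipschitz constant at most $L(n)$, where $L(n)>1$. We do not prove \eqref{minkowski} in full: our $\varepsilon(n)$ is small, and sets with a pocket of larger excess are not covered in general.

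Section \ref{setting} introduces a family of penalized hulls that interpolates between $\Omega$ and $\Omega^*$. In Section \ref{curvature} we compare their weighted total mean curvatures. Section \ref{relative} combines this comparison with a monotonicity formula, in which the hull changes with the radius, to prove \eqref{relative intro}. The Minkowski inequality is treated in Section \ref{applications}.

\section{The setting}\label{setting}
Throughout, $n\geq3$, and $\Omega\subset\R^{n+1}$ is a nonempty bounded open set with smooth boundary $\Sigma$, outward unit normal $\nu$ and mean curvature $H=\dv_\Sigma\nu$. We write $|E|$ for the volume and $P(E)$ for the perimeter of a set $E$, and refer to \cite{Ma} for the theory of sets of finite perimeter. The letters $C$ and $c$ denote positive constants that depend only on $n$.

For $\lambda\geq0$ consider the problem
\begin{equation}\label{problem}
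\min\big\{P(E)+\lambda|E|\;:\;E\supset\Omega,\ |E|<\infty\big\}.
\end{equation}
Minimizers exist and lie in the convex hull of $\Omega$. For $\lambda=0$ the union of two minimizers is a minimizer, and the largest one is the \emph{outward minimizing hull} $E_0=\Omega^*$. For each $\lambda>0$ we choose a minimizer $E_\lambda$. Families of this kind underlie the variational mean curvature of Barozzi, Gonzalez and Tamanini \cite{BGT,Ba}.

Fix $Z\in C_c^\infty(\R^{n+1},\R^{n+1})$ with $|Z|\leq1$ and $Z=\nu$ on $\Sigma$, and set $K_0:=\sup|\dv Z|$. The following facts are standard.

\begin{lemma}\label{lem:hulls}
\begin{enumerate}
\item If $\lambda<\lambda'$, every minimizer for $\lambda'$ is contained in every minimizer for $\lambda$. Hence the minimizer is unique for all but countably many $\lambda$. For $\lambda>K_0$ it is $\Omega$.
\item If $K>K_0+\lambda$, the minimizers of \eqref{problem} are exactly the minimizers of $P(F)+\int_F(\lambda-K1_\Omega)$ among all sets $F$ of finite volume.
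\item Each $E_\lambda$ has an open representative whose boundary is a $W^{2,p}$ hypersurface, for all $p<\infty$, outside a compact set of dimension at most $n-7$ that is disjoint from $\Sigma$. Its outward normal $\nu_\lambda$ and its distributional mean curvature $H_\lambda$ satisfy
\[
\nu_\lambda=\nu,\quad H_\lambda=H\quad\text{a.e.\ on }\partial E_\lambda\cap\Sigma,\qquad H_\lambda=-\lambda\quad\text{a.e.\ on }\partial E_\lambda\setminus\Sigma.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion in 1 follows from $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$. For $E\supset\Omega$ we have $P(E)\geq\int_E\dv Z\geq P(\Omega)-K_0|E\setminus\Omega|$, which gives the last assertion of 1. In the same way $P(F\cap\Omega)\geq P(\Omega)-K_0|\Omega\setminus F|$. Hence $P(F\cup\Omega)\leq P(F)+K_0|\Omega\setminus F|$, and 2 follows.

By 2, $P(E_\lambda)\leq P(F)+K|E_\lambda\triangle F|$ for all $F$ of finite volume. So $E_\lambda$ has bounded distributional mean curvature, and its boundary is $C^{1,\alpha}$ outside a compact set of dimension at most $n-7$ \cite[Chapters 21, 26 and 28]{Ma}. At a point of $\Sigma\cap\partial E_\lambda$ every tangent cone contains a half-space, and so is a half-space. Such points are therefore regular. Elliptic regularity gives $W^{2,p}$. Finally, the first and second derivatives of two $W^{2,p}$ functions agree a.e.\ on the set where the functions agree.
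\end{proof}

We always use these open representatives. The area measures of the covered part of $\Sigma$ and of the free part of $\partial E_\lambda$ are
\[
\mu_\lambda:=\Hn\llcorner(\Sigma\setminus\partial E_\lambda),\qquad f_\lambda:=\Hn\llcorner(\partial E_\lambda\setminus\Sigma).
\]
Since $\Sigma\setminus\partial E_\lambda=\Sigma\cap E_\lambda$, the measure $\mu_\lambda$ increases as $\lambda$ decreases. Subtracting the first variation formulas of $\Sigma$ and $\partial E_\lambda$ gives
\begin{equation}\label{first variation}
\int\dv_\Sigma X\,d\mu_\lambda=\int H\,X\cdot\nu\,d\mu_\lambda+\int\big(\dv_{\partial E_\lambda}X+\lambda\,X\cdot\nu_\lambda\big)\,df_\lambda
\end{equation}
for every $C^1$ vector field $X$. For $x\notin\overline\Omega$ we set
\[
u(x):=\sup\big(\{0\}\cup\{\lambda>0:x\in E_\lambda\}\big)\leq K_0 .
\]
Sets such as $\{0<u<\lambda\}$ are understood to be subsets of $\R^{n+1}\setminus\overline\Omega$.

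\begin{definition}
Let $\mathcal P$ be the closure of $\Omega^*\setminus\overline\Omega$. Its connected components are the \emph{pockets} of $\Omega$. For a Borel set $D\subset\mathcal P$ we put
\[
\delta(D):=\mu_0(D)-f_0(D),\qquad \mathfrak h(D):=\int_D|H|\,d\mu_0 .
\]
\end{definition}

Outside the compact set $\mathcal P$ all the sets $E_\lambda$ coincide with $\Omega$. In particular $\mu_\lambda$, $f_\lambda$ and $u$ are supported in $\mathcal P$.

\section{The curvature estimate}\label{curvature}
For $\psi\in C^2(\R^{n+1})$ define
\[
\tau_\psi:=\min_{|e|\leq1}\big(\Delta\psi-D^2\psi(e,e)\big).
\]

\begin{theorem}{\bf(curvature estimate)}\label{thm:curvature}
For a.e.\ $\lambda>0$, every nonnegative $\psi\in C_c^\infty(\R^{n+1})$ satisfies
\begin{equation}\label{curvature estimate}
\lambda\int\psi\,df_\lambda+\int_{\{0<u<\lambda\}}\tau_\psi\,dx\leq\int\psi|H|\,d\mu_0+\int_{\{0<u<\lambda\}}\big(\psi u^2+2u|\nabla\psi|\big)\,dx .
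\end{equation}
\end{theorem}

If the hypersurfaces $\partial E_\lambda$ moved smoothly, this would follow by differentiating $\int\psi H_\lambda$ in $\lambda$. Since they may jump and have singularities, we use an elliptic regularization, as Huisken and Ilmanen \cite{HI} do for the inverse mean curvature flow.

\begin{proof}
Fix $\psi$ and a nonnegative $\eta\in C_c^\infty((0,\infty))$. Set $\mathcal M(\lambda):=\int_{\partial E_\lambda}\psi H_\lambda\,d\Hn$. We claim that
\begin{equation}\label{weak form}
\int_0^\infty\eta'(\lambda)\,\mathcal M(\lambda)\,d\lambda\leq\int_{\R^{n+1}\setminus\overline\Omega}\eta(u)\big(\psi u^2+2u|\nabla\psi|-\tau_\psi\big)\,dx .
\end{equation}

\emph{Step 1: regularization.} Choose $K>2K_0+\max(\operatorname{spt}\eta)$, and let $v$ be the unique minimizer in $L^2(\R^{n+1})$ of
\[
J(w):=\int|Dw|+\frac12\int(w-K1_\Omega)^2 .
\]
Then $0\leq v\leq K$, and for $\lambda>0$ the set $\{v>\lambda\}$ minimizes $P(F)+\int_F(\lambda-K1_\Omega)$. This is a consequence of the coarea formula; see \cite{CCN}. By Lemma \ref{lem:hulls}, $\{v>\lambda\}=E_\lambda$ up to a null set for a.e.\ $\lambda\in(0,K-K_0)$. Thus $v=u$ a.e.\ outside $\Omega$, and $\eta(v)=0$ a.e.\ in $\Omega$.

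Let $g_\varepsilon$ be smooth with $0\leq g_\varepsilon\leq K$, equal to $K$ on $\Omega$ and to $0$ outside the $\varepsilon$-neighborhood of $\Omega$. Let $v_\varepsilon$ minimize
\[
J_\varepsilon(w):=\int\Big(\sqrt{\varepsilon^2+|Dw|^2}-\varepsilon\Big)+\frac12\int(w-g_\varepsilon)^2 .
\]
Truncation shows that $0\leq v_\varepsilon\leq K$. Comparison with its translates shows that $v_\varepsilon$ is Lipschitz, so it is smooth by elliptic regularity. With
\[
W:=\sqrt{\varepsilon^2+|\nabla v_\varepsilon|^2},\qquad N:=-\frac{\nabla v_\varepsilon}{W},\qquad h:=\dv N,
\]
the Euler--Lagrange equation is $h=g_\varepsilon-v_\varepsilon$. In particular $|h|\leq K$.

We have $J_\varepsilon(v_\varepsilon)\leq J_\varepsilon(v)\leq J(v)+o(1)$ as $\varepsilon\to0$. By compactness, lower semicontinuity and the uniqueness of $v$, each of the two terms of $J_\varepsilon(v_\varepsilon)$ converges to the corresponding term of $J(v)$. Hence $v_\varepsilon\to v$ in $L^2$, and $\int_B|\nabla v_\varepsilon|\to|Dv|(B)$ for every large ball $B$. By the coarea formula and lower semicontinuity, along a subsequence the perimeters in $B$ of $\{v_\varepsilon>\lambda\}$ converge to those of $\{v>\lambda\}$, both for a.e.\ $\lambda$ and in $L^1(d\lambda)$. Reshetnyak's continuity theorem now yields
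\begin{equation}\label{reshetnyak}
\int G\Big(x,v_\varepsilon,-\frac{\nabla v_\varepsilon}{|\nabla v_\varepsilon|}\Big)|\nabla v_\varepsilon|\,dx\longrightarrow\int_0^\infty\!\!\int_{\partial E_\lambda}G(x,\lambda,\nu_\lambda)\,d\Hn\,d\lambda
\end{equation}
for every $G\in C_c(\R^{n+1}\times(0,K-K_0)\times\mathbb S^n)$.

\emph{Step 2: the inequality for $\varepsilon>0$.} In this step and the next, $\eta,\eta',\eta''$ are evaluated at $v_\varepsilon$ unless an argument is shown. The matrix $DN=-W^{-1}(I-N\otimes N)D^2v_\varepsilon$ is the product of a definite symmetric matrix and a symmetric one, so its eigenvalues are real. Therefore $Y:=hN-\nabla_NN$ satisfies
\[
\dv Y=h^2-\operatorname{tr}\big((DN)^2\big)\leq h^2,
\]
and so
\begin{equation}\label{tested}
-\int\eta\,Y\cdot\nabla\psi-\int\psi\eta'\,Y\cdot\nabla v_\varepsilon\leq\int\psi\eta h^2 .
\end{equation}
Recall that $\nabla v_\varepsilon=-WN$, $|N|^2=1-\varepsilon^2/W^2$ and $W\geq\varepsilon$. Two integrations by parts give
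\begin{align*}
-\int\eta\,Y\cdot\nabla\psi
&=-\int\eta\big(2h\,N\cdot\nabla\psi+D^2\psi(N,N)\big)-\int\eta'|N|^2\,\nabla v_\varepsilon\cdot\nabla\psi\\
&=\int\eta\big(\Delta\psi-D^2\psi(N,N)-2h\,N\cdot\nabla\psi\big)+O(\varepsilon).
\end{align*}
Since $\nabla_NN\cdot\nabla v_\varepsilon=N\cdot\nabla(\varepsilon^2/W)$, we also have
\begin{align*}
-\int\psi\eta'\,Y\cdot\nabla v_\varepsilon
&=\int\psi\eta'hW|N|^2-\int\frac{\varepsilon^2}{W}\big(\eta'N\cdot\nabla\psi+\psi\eta'h-\psi\eta''W|N|^2\big)\\
&=\int\psi\eta'h|\nabla v_\varepsilon|+O(\varepsilon).
\end{align*}
Thus \eqref{tested} implies
\begin{equation}\label{eps inequality}
\int\psi\eta'h|\nabla v_\varepsilon|\leq\int\eta\big(\psi h^2+2|h||\nabla\psi|-\tau_\psi\big)+O(\varepsilon).
\end{equation}

\emph{Step 3: passing to the limit.} By Step 1, the right-hand side of \eqref{eps inequality} tends to that of \eqref{weak form}. On the left we write
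\[
|\nabla v_\varepsilon|=-Z\cdot\nabla v_\varepsilon+q_\varepsilon,\qquad q_\varepsilon:=|\nabla v_\varepsilon|+Z\cdot\nabla v_\varepsilon\geq0 .
\]
Put $X:=\psi Z$. Using $h=\dv N$ and $D^2v_\varepsilon\,N=-\nabla W$, and integrating by parts twice, we find
\[
-\int\eta'h\,X\cdot\nabla v_\varepsilon=\int\eta'W\big(\dv X-\nabla_NX\cdot N\big)+\int\eta''\frac{\varepsilon^2}{W}\,X\cdot\nabla v_\varepsilon .
\]
By \eqref{reshetnyak}, this converges to
\begin{equation}\label{limit one}
\int_0^\infty\eta'(\lambda)\int_{\partial E_\lambda}\dv_{\partial E_\lambda}X\,d\Hn\,d\lambda=\int_0^\infty\eta'(\lambda)\int_{\partial E_\lambda}\psi H_\lambda\,Z\cdot\nu_\lambda\,d\Hn\,d\lambda .
\end{equation}
Next, $1-Z\cdot\nu_\lambda$ vanishes on $\partial E_\lambda\cap\Sigma$, and $H_\lambda=-\lambda$ elsewhere on $\partial E_\lambda$. So \eqref{reshetnyak} gives
\begin{equation}\label{limit two}
-\int\psi\eta'v_\varepsilon q_\varepsilon\longrightarrow\int_0^\infty\eta'(\lambda)\int_{\partial E_\lambda}\psi H_\lambda\,(1-Z\cdot\nu_\lambda)\,d\Hn\,d\lambda .
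\end{equation}
Finally, let $\chi\geq0$ be continuous and equal to $1$ near $\overline\Omega$. Then
\[
\limsup_{\varepsilon\to0}\int\psi|\eta'|g_\varepsilon q_\varepsilon\leq K\int_0^\infty|\eta'(\lambda)|\int_{\partial E_\lambda}\chi\psi\,(1-Z\cdot\nu_\lambda)\,d\Hn\,d\lambda,
\]
and the right-hand side tends to $0$ as $\chi\downarrow1_{\overline\Omega}$. Since $h=g_\varepsilon-v_\varepsilon$, adding \eqref{limit one} and \eqref{limit two} proves \eqref{weak form}.

\emph{Step 4: conclusion.} Letting $\eta$ approach $1_{(a,\lambda)}$ in \eqref{weak form}, we obtain for a.e.\ $0<a<\lambda$
\[
\mathcal M(a)-\mathcal M(\lambda)\leq\int_{\{a<u<\lambda\}}\big(\psi u^2+2u|\nabla\psi|-\tau_\psi\big)\,dx .
\]
On the other hand, Lemma \ref{lem:hulls} shows that
\[
\mathcal M(a)-\mathcal M(\lambda)=\lambda\int\psi\,df_\lambda-a\int\psi\,df_a-\int\psi H\,d(\mu_a-\mu_\lambda).
\]
Here $0\leq\mu_a-\mu_\lambda\leq\mu_0$, and $f_a$ has mass at most $P(\Omega)$. Letting $a\downarrow0$ gives \eqref{curvature estimate}. The exceptional set of $\lambda$ can be chosen independently of $\psi$, because it suffices to consider a countable $C^2$-dense family of weights.
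\end{proof}

We shall use the following weights. This is the only place where we need $n\geq3$.

\begin{lemma}\label{lem:weight}
Let $U\subset\R^{n+1}$ be a bounded set with $P(U)\leq p$. There is a smooth function $\psi$ on $\R^{n+1}$ such that
\[
0\leq\psi\leq Cp^{\frac2n},\qquad|\nabla\psi|\leq Cp^{\frac1n},\qquad\tau_\psi\geq0,\qquad\int_U\tau_\psi\,dx\geq c\,|U| .
\]
\end{lemma}
\begin{proof}
We start with the usual proof of Gustin's boxing inequality \cite{Gu}. The maximal dyadic cubes $Q$ with $|U\cap Q|\geq2^{-n-2}|Q|$ are disjoint and cover almost all of $U$. By maximality they satisfy $|U\cap Q|\leq|Q|/2$. The relative isoperimetric inequality then gives $\sum\ell(Q)^n\leq Cp$, where $\ell(Q)$ is the side length.

Keep finitely many of these cubes $Q_i$, with sides $\ell_i$, that cover at least half of the volume of $U$. If some dyadic cube $Q$ satisfies $\sum_{Q_i\subset Q}\ell_i^n>\ell(Q)^n$, replace the cubes contained in it by $Q$. This lowers both the number of cubes and $\sum\ell_i^n$. After finitely many such replacements,
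\begin{equation}\label{packing}
\sum_{Q_i\subset Q}\ell_i^n\leq\min\{\ell(Q)^n,Cp\}\qquad\text{for every dyadic cube }Q .
\end{equation}
Let $x_i$ be the center of $Q_i$, and set
\[
\rho_i(x):=\big(\ell_i^2+|x-x_i|^2\big)^{1/2},\qquad w:=\sum_i\ell_i^n\rho_i^{2-n}.
\]
Fix $x$ and $\rho\in2^{\mathbb Z}$. The cubes with $\rho/2<\rho_i(x)\leq\rho$ are contained in at most $C$ dyadic cubes of side $\rho$. Since $n\geq3$, \eqref{packing} yields
\[
w\leq C\sum_{\rho\in2^{\mathbb Z}}\rho^{2-n}\min\{\rho^n,p\}\leq Cp^{\frac2n},\qquad
|\nabla w|\leq C\sum_{\rho\in2^{\mathbb Z}}\rho^{1-n}\min\{\rho^n,p\}\leq Cp^{\frac1n}.
\]
Let $\psi:=\sup w-w$. From
\[
-D^2\rho_i^{2-n}=(n-2)\rho_i^{-n}\Big(I-n\,\frac{(x-x_i)\otimes(x-x_i)}{\rho_i^2}\Big)
\]
we get $\tau_\psi\geq n(n-2)\sum_i(\ell_i/\rho_i)^{n+2}$. This is nonnegative everywhere and at least $c$ on $\bigcup Q_i$.
\end{proof}

\section{The relative Michael--Simon inequality}\label{relative}
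\begin{theorem}{\bf(relative Michael--Simon inequality)}\label{thm:relative}
Let $D$ be a pocket of $\Omega$, or a relatively open and closed subset of $\mathcal P$. Then $\delta(D)\geq0$ and
\begin{equation}\label{relative inequality}
\mathfrak h(D)\geq c(n)\,\delta(D)^{\frac{n-1}{n}} .
\end{equation}
In particular, taking $D=\mathcal P$,
\[
\int_{\Sigma\setminus\partial\Omega^*}|H|\,d\Hn\geq c(n)\big(P(\Omega)-P(\Omega^*)\big)^{\frac{n-1}{n}} .
\]
\end{theorem}

The proof uses the radial vector fields of Allard \cite{Al} and Michael and Simon \cite{MS}. If we insert them in \eqref{first variation} for one fixed $\lambda$, the measure $f_\lambda$ produces an error at every scale. Instead we take $\lambda$ comparable to $1/r$ at scale $r$. Theorem \ref{thm:curvature} makes the resulting errors summable.

\begin{proof}
A component of a compact metric space is the intersection of a decreasing sequence of open and closed subsets. We may therefore assume that $D$ is open and closed in $\mathcal P$. There is then a smooth cutoff function equal to $1$ near $D$ and to $0$ near $\mathcal P\setminus D$. Multiplying by it, we see that \eqref{first variation} and \eqref{curvature estimate} remain true with all integrals restricted to $D$, for all smooth $X$ and all smooth $\psi\geq0$. From now on, $\mu_\lambda$, $f_\lambda$ and all volume integrals are restricted to $D$, and we write $\mathfrak h=\mathfrak h(D)$.

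\emph{Step 1: a dyadic decomposition of the excess.} Let $\delta_\lambda:=\mu_\lambda(D)-f_\lambda(D)$. For $0\leq\lambda<\lambda'$, exchanging the parts of $E_\lambda$ and $E_{\lambda'}$ that lie in $D$ produces competitors in \eqref{problem}. Hence
\begin{equation}\label{exchange}
\lambda\,|D\cap E_\lambda\setminus E_{\lambda'}|\leq\delta_\lambda-\delta_{\lambda'}\leq\lambda'\,|D\cap E_\lambda\setminus E_{\lambda'}| .
\end{equation}
So $\delta_\lambda$ is nonincreasing and tends to $\delta(D)$ as $\lambda\downarrow0$. It vanishes for $\lambda>K_0$, and thus $\delta(D)\geq0$. By scaling, it remains to show that $\delta(D)=1$ implies $\mathfrak h\geq c$.

Choose $\lambda_*\in[1,2)$ such that Theorem \ref{thm:curvature} holds for each $\lambda_j:=2^j\lambda_*$, $j\in\mathbb Z$, and such that each set $\{u=\lambda_j\}$ has measure zero. Abbreviate $\mu_{\lambda_j}$ and $f_{\lambda_j}$ to $\mu^j$ and $f^j$, and put
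\[
U_j:=D\cap E_{\lambda_j}\setminus E_{\lambda_{j+1}},\qquad m_j:=\lambda_j|U_j|,\qquad F_j:=f^j(D).
\]
By \eqref{exchange}, $m_j\leq\delta_{\lambda_j}-\delta_{\lambda_{j+1}}\leq2m_j$. Consequently
\begin{equation}\label{masses}
\frac12\leq\sum_jm_j\leq1,\qquad\int u\,dx\leq2,\qquad\mu^j(D)\leq F_j+1 .
\end{equation}
The reduced boundary of $U_j$ is contained in the two free parts together with the newly covered part of $\Sigma$. Therefore
\begin{equation}\label{perimeter}
P(U_j)\leq F_j+F_{j+1}+(\mu^j-\mu^{j+1})(D)\leq2F_j+2m_j .
\end{equation}
Taking $\psi=1$ in \eqref{curvature estimate} gives
\begin{equation}\label{free area}
F_j\leq\frac{\mathfrak h}{\lambda_j}+4\sum_{i<j}2^{i-j}m_i\leq\frac{\mathfrak h}{\lambda_j}+2 .
\end{equation}

We argue by contradiction and suppose that
\[
\mathfrak h\leq2^{j_0},
\]
where $j_0=j_0(n)$ is a negative integer to be fixed at the end. None of the constants below depends on $j_0$. Summing \eqref{free area} and \eqref{perimeter}, we get
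\begin{equation}\label{summable}
\sum_{j\geq j_0}F_j\leq6,\qquad\sum_{j\geq j_0}P(U_j)\leq14 .
\end{equation}

\emph{Step 2: small values of $\lambda$ contribute little.} For $j<0$ we have $\lambda_j<1$, and \eqref{perimeter} and \eqref{free area} give $P(U_j)\leq7/\lambda_j$. Apply \eqref{curvature estimate} at $\lambda_{j+1}$, with the weight that Lemma \ref{lem:weight} assigns to $U_j$ and $p=7/\lambda_j$. In view of \eqref{masses}, this yields
\[
|U_j|\leq C\lambda_j^{-\frac2n}(\mathfrak h+\lambda_j)+C\lambda_j^{-\frac1n}\leq C\lambda_j^{-\frac2n}.
\]
Thus $m_j\leq C\lambda_j^{1-2/n}$, and $\sum_{j<j_0}m_j\leq\frac14$ once $j_0$ is sufficiently negative. Define
\[
\sigma_k:=\sum_{j\geq k}\lambda_j1_{U_j}\,dx,\qquad\sigma:=\sigma_{j_0}.
\]
By \eqref{masses}, $\sigma$ has mass at least $\frac14$.

\emph{Step 3: the covered area controls $\sigma_k$.} Put
\[
s:=n+2,\qquad\varphi_r(z):=\Big(1+\frac{|z|^2}{r^2}\Big)^{-s},\qquad r_k:=\frac{2s}{\lambda_k}.
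\]
We claim that for all $k$ and all $y\in\R^{n+1}$,
\begin{equation}\label{comparison}
\int\varphi_{r_k}(x-y)\,d\mu^k(x)\geq2^{-s-1}\,\sigma_k(B_{r_k}(y)).
\end{equation}
For a.e.\ ball $B$ centered at $y$, comparing $E_{\lambda_j}$ with $E_{\lambda_j}\setminus(U_j\cap B)$ gives
\[
\lambda_j|U_j\cap B|\leq(\mu^j-f^j)(B)-(\mu^{j+1}-f^{j+1})(B)+\Hn(U_j\cap\partial B).
\]
Summing over $j\geq k$, we find
\[
\sigma_k(B)\leq\mu^k(B)+\sum_{j\geq k}\Hn(U_j\cap\partial B).
\]
Let $\varphi:=\varphi_{r_k}(\cdot-y)$, take $B=\{\varphi>t\}$, and integrate in $t$. Since $|\nabla\varphi|\leq s\varphi/r_k=\lambda_k\varphi/2$, the coarea formula gives
\[
\int\varphi\,d\sigma_k\leq\int\varphi\,d\mu^k+\frac12\int\varphi\,d\sigma_k .
\]
As $\varphi\geq2^{-s}$ on $B_{r_k}(y)$, the claim follows.

\emph{Step 4: the monotonicity formula.} Fix $y$ and $k$. For $r_k\leq r\leq2r_k=r_{k-1}$ let
\[
I(r):=\int\varphi_r(x-y)\,d\mu^k(x),\qquad X(x):=\varphi_r(x-y)\,(x-y).
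\]
Because $\varphi_r$ is radially decreasing, for every $n$-plane $T$ we have
\[
n\varphi_r-r\,\partial_r\varphi_r\leq\dv_TX\leq n\varphi_r .
\]
Introduce the kernel and the measure
\[
\Phi_k(z):=\Big(1+\frac{|z|}{r_k}\Big)\varphi_{r_k}(z),\qquad\beta_k:=f^k+r_k|H|\,\mu^k .
\]
Since $\varphi_r\leq C\Phi_k$, $|X|\leq Cr_k\Phi_k$ and $\lambda_kr_k=2s$, inserting $X$ in \eqref{first variation} gives
\[
nI(r)-rI'(r)\leq C\int\Phi_k(x-y)\,d\beta_k(x).
\]
Assume that $\sigma_k(B_{r_k}(y))>0$. Since $I$ is nondecreasing, \eqref{comparison} now implies
\[
r\frac{d}{dr}\log\frac{I(r)}{r^n}\geq-C\,b_k(y),\qquad b_k(y):=\frac{\int\Phi_k(x-y)\,d\beta_k(x)}{\sigma_k(B_{r_k}(y))}.
\]
We integrate from $r_k$ to $r_{k-1}$ and use $\mu^{k-1}\geq\mu^k$. For the density ratios
\[
\Theta_k(y):=r_k^{-n}\int\varphi_{r_k}(x-y)\,d\mu^k(x)
\]
this gives
\begin{equation}\label{monotonicity}
\Theta_{k-1}(y)\geq e^{-Cb_k(y)}\,\Theta_k(y).
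\end{equation}

\emph{Step 5: the choice of the center.} Tile $\R^{n+1}$ by cubes $Q$ of diameter $r_k/2$. For $y\in Q$ we have $\sigma_k(B_{r_k}(y))\geq\sigma_k(Q)$. So for every $x$,
\[
\int\frac{\Phi_k(x-y)}{\sigma_k(B_{r_k}(y))}\,d\sigma_k(y)\leq\sum_Q\sup_{y\in Q}\Phi_k(x-y)\leq C,
\]
because $2s-1>n+1$. Hence $\int b_k\,d\sigma_k\leq C(F_k+r_k\mathfrak h)$. For $y\in U_j$ with $j\geq j_0$, let
\[
b(y):=\sum_{j_0<k\leq j}b_k(y).
\]
By \eqref{summable} and the assumption on $\mathfrak h$,
\[
\int b\,d\sigma=\sum_{k>j_0}\int b_k\,d\sigma_k\leq C\sum_{k>j_0}(F_k+r_k\mathfrak h)\leq C .
\]
Therefore $b\leq C$ outside a set of $\sigma$-measure at most $\frac1{16}$.

Next, for each $j\geq j_0$ tile $\R^{n+1}$ by cubes of side $1/\lambda_j$. Given $\theta\in(0,\frac12)$, call such a cube $Q$ \emph{light} if $|U_j\cap Q|\leq\theta|Q|$. In a light cube the relative isoperimetric inequality gives
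\[
\lambda_j|U_j\cap Q|\leq\theta^{\frac1{n+1}}|U_j\cap Q|^{\frac n{n+1}}\leq C\theta^{\frac1{n+1}}P(U_j;\operatorname{int}Q).
\]
By \eqref{summable} we can fix $\theta=\theta(n)$ so that the union of the sets $U_j\cap Q$, over all $j\geq j_0$ and all light $Q$, has $\sigma$-measure at most $\frac1{16}$.

Since $\sigma$ has mass at least $\frac14$, there are $j\geq j_0$ and $y\in U_j$ such that $b(y)\leq C$ and the cube of side $1/\lambda_j$ containing $y$ is not light. That cube lies in $B_{r_j}(y)$. So $\sigma_j(B_{r_j}(y))\geq\theta\lambda_j^{-n}$, and \eqref{comparison} gives $\Theta_j(y)\geq c$. Moreover $\sigma_k(B_{r_k}(y))>0$ for all $k\leq j$, so we may iterate \eqref{monotonicity}. We obtain
\[
c\leq\Theta_{j_0}(y)\leq r_{j_0}^{-n}\,\mu^{j_0}(D)\leq C\,2^{nj_0},
\]
where the last inequality uses \eqref{masses} and \eqref{summable}. This is impossible if $j_0=j_0(n)$ is sufficiently negative. Hence $\mathfrak h>2^{j_0}$.
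\end{proof}

\begin{rmk}\label{rmk:cavity}
Let $G$ be a smooth bounded open set, and let $\Omega$ be a large ball with $\overline G$ removed. Then Theorem \ref{thm:relative} is the Michael--Simon inequality for the closed hypersurface $\partial G$. Taking $G$ to be a ball shows that $c(n)\leq\gamma_n$.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:relative} is false for $n=2$. Take a smooth convex body with a flat face, and push the face inward by $tw$, where $w\geq0$ is smooth with compact support in the face and $t>0$ is small. The hull is the original body, and as $t\downarrow0$,
\[
\delta(\mathcal P)\sim\frac{t^2}{2}\int|\nabla w|^2,\qquad\mathfrak h(\mathcal P)\sim t\int|\Delta w| .
\]
In the plane, smoothly truncated logarithms make $\|\nabla w\|_{L^2}/\|\Delta w\|_{L^1}$ arbitrarily large.
\end{rmk}

\section{Applications}\label{applications}
We use the theorem of Agostiniani, Fogagnolo and Mazzieri \cite[Theorem 1.1]{AFM}. It states that every bounded open set $G\subset\R^{n+1}$ with smooth boundary satisfies
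\begin{equation}\label{AFM}
\int_{\partial G}|H_{\partial G}|\,d\Hn\geq\gamma_n\,P(G^*)^{\frac{n-1}{n}} .
\end{equation}
We need the version in which only the contact set appears on the left. It is Huisken's inequality for the possibly singular set $\Omega^*$, and we deduce it from \eqref{AFM}.

\begin{lemma}\label{lem:contact}
We have
\[
\int_{\Sigma\cap\partial\Omega^*}|H|\,d\Hn\geq\gamma_n\,P(\Omega^*)^{\frac{n-1}{n}} .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hulls}, the left-hand side is the total absolute mean curvature $M^*$ of $\partial\Omega^*$. If $G\supset\Omega$, then $P(G^*)\geq P(\Omega^*)$. By \eqref{AFM}, it is thus enough to find, for each $\kappa>0$, a smooth bounded open set $G\supset\Omega$ with $\int_{\partial G}|H_{\partial G}|\leq M^*+C\kappa$.

The singular set $S$ of $\partial\Omega^*$ is compact, disjoint from $\overline\Omega$, and $\mathcal H^{n-1}$-null. Cover it by finitely many balls $B_{\rho_i}(x_i)$ with $\sum\rho_i^{n-1}<\kappa$, whose closed doubles do not meet $\overline\Omega$. Let $\zeta=\sum\zeta_i$, where $\zeta_i$ is a standard cutoff function equal to $1$ on $B_{\rho_i}(x_i)$ and supported in $B_{2\rho_i}(x_i)$. Since $\Omega^*$ is outward minimizing, $\Hn(\partial\Omega^*\cap B_\rho)\leq C\rho^n$ for every ball $B_\rho$. Therefore
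\[
\int|D^2\zeta|\,dx+\int_{\partial\Omega^*}|\nabla\zeta|\,d\Hn\leq C\kappa .
\]
The mean curvature of a regular level set of $\zeta$ is bounded by $C|D^2\zeta|/|\nabla\zeta|$, and $\partial\Omega^*\setminus S$ is smooth on the support of $\zeta$. By Sard's theorem and the coarea formula there is $t\in(0,1)$ such that $\{\zeta=t\}$ is smooth, meets $\partial\Omega^*$ transversally, and satisfies
\[
\int_{\{\zeta=t\}}|H_{\{\zeta=t\}}|\,d\Hn+\mathcal H^{n-1}\big(\partial\Omega^*\cap\{\zeta=t\}\big)\leq C\kappa .
\]
The open set $\Omega^*\cup\{\zeta>t\}$ contains $S$, and its boundary has a concave edge along $\partial\Omega^*\cap\{\zeta=t\}$. Round off this edge by enlarging the set at a small scale. This adds at most $\pi$ times the $\mathcal H^{n-1}$-measure of the edge, plus $\kappa$, to the total absolute mean curvature.

The resulting boundary is a compact $W^{2,p}$ hypersurface with $p>n$. Write it as a graph over a nearby smooth hypersurface along a smooth transversal vector field. Approximating the graph function from above in $W^{2,p}$ by smooth functions produces $G$.
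\end{proof}

\begin{theorem}{\bf(Minkowski inequality)}\label{thm:minkowski}
Let $n\geq3$, and let $\Omega\subset\R^{n+1}$ be a bounded open set with smooth boundary $\Sigma$. Then
\begin{equation}\label{main inequality}
\int_\Sigma|H|\,d\Hn\geq\gamma_n\,P(\Omega^*)^{\frac{n-1}{n}}+c(n)\sum_D\delta(D)^{\frac{n-1}{n}},
\end{equation}
where the sum runs over the pockets of $\Omega$. Moreover, there is $\varepsilon(n)>0$ such that if
\begin{equation}\label{small pockets}
\delta(D)\leq\varepsilon(n)\,\Hn(\Sigma)\qquad\text{for every pocket }D,
\end{equation}
then
\[
\int_\Sigma|H|\,d\Hn\geq n\,\Hn(\mathbb S^n)^{\frac1n}\,\Hn(\Sigma)^{\frac{n-1}{n}} .
\]
This inequality is strict unless $P(\Omega)=P(\Omega^*)$, that is, unless $\Omega$ is outward minimizing.
\end{theorem}
\begin{proof}
The set $\Sigma\setminus\partial\Omega^*$ and the regular part of $\partial\Omega^*\setminus\Sigma$ are manifolds. Each of their countably many components lies in a single pocket. Hence $\mu_0$ and $f_0$ are carried by countably many pockets, and
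\[
\sum_D\mathfrak h(D)=\int_{\Sigma\setminus\partial\Omega^*}|H|\,d\Hn,\qquad\sum_D\delta(D)=P(\Omega)-P(\Omega^*).
\]
So \eqref{main inequality} follows from Theorem \ref{thm:relative} and Lemma \ref{lem:contact}.

Let $A:=\Hn(\Sigma)$ and $\varepsilon(n):=(c(n)/\gamma_n)^n$. Under \eqref{small pockets},
\[
c(n)\,\delta(D)^{\frac{n-1}{n}}\geq\gamma_nA^{-\frac1n}\delta(D).
\]
Also $P(\Omega^*)^{\frac{n-1}{n}}\geq A^{-\frac1n}P(\Omega^*)$, with strict inequality if $P(\Omega^*)<A$. Therefore the right-hand side of \eqref{main inequality} is at least
\[
\gamma_nA^{-\frac1n}\Big(P(\Omega^*)+\sum_D\delta(D)\Big)=\gamma_nA^{\frac{n-1}{n}} . \qedhere
\]
\end{proof}

Condition \eqref{small pockets} holds if no pocket contains more than the fraction $\varepsilon(n)$ of the area of $\Sigma$. It also holds if $P(\Omega^*)\geq(1-\varepsilon(n))P(\Omega)$, which gives the following.

\begin{cor}
For $n\geq3$ there is $L(n)>1$ with the following property. Let $\Omega_0\subset\R^{n+1}$ be a bounded outward minimizing open set, for example a convex one. Let $\Psi$ be a bijection of $\R^{n+1}$ such that $\Psi$ and $\Psi^{-1}$ are $L(n)$-Lipschitz. If $\Omega=\Psi(\Omega_0)$ has smooth boundary, then it satisfies \eqref{minkowski}.
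\end{cor}
\begin{proof}
Write $L=L(n)$. Since $\Psi^{-1}(\Omega^*)\supset\Omega_0$, we have
\[
P(\Omega)\leq L^nP(\Omega_0)\leq L^nP\big(\Psi^{-1}(\Omega^*)\big)\leq L^{2n}P(\Omega^*).
\]
It suffices to choose $L>1$ with $L^{-2n}\geq1-\varepsilon(n)$.
\end{proof}

\begin{rmk}
We have not tried to optimize $c(n)$. By Remark \ref{rmk:cavity}, the best value one can hope for in \eqref{relative inequality} is $\gamma_n$. That value would give $\varepsilon(n)=1$, and hence \eqref{minkowski} for every $\Omega$. We do not know whether \eqref{relative inequality} holds with this constant.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) 95 (1972), 417--491.

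\bibitem{Ba} E. Barozzi, \emph{The curvature of a set with finite area}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. 5 (1994), 149--159.

\bibitem{BGT} E. Barozzi, E. Gonzalez and I. Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. 99 (1987), 313--316.

\bibitem{Br} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

\bibitem{CCN} V. Caselles, A. Chambolle and M. Novaga, \emph{The discontinuity set of solutions of the TV denoising problem and some extensions}, Multiscale Model. Simul. 6 (2007), 879--894.

\bibitem{CEK} O. Chodosh, M. Eichmair and T. Koerber, \emph{On the Minkowski inequality near the sphere}, arXiv preprint, 2023.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations 39 (2014), 98--119.

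\bibitem{Gl} F. Glaudo, \emph{Minkowski inequality for nearly spherical domains}, Adv. Math. 408 (2022), 108595.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

\bibitem{Gu} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{MW} \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.
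\end{thebibliography}

\end{document}
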